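\documentclass[prl,twocolumn,reprint]{revtex4-1}

\usepackage{amsmath,amssymb}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}

\begin{document}

\title{Existence and strength of chaos in optomechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the semi-classical equations of the basic optomechanical system admit chaotic motion for all positive values of the cavity and cantilever damping.
At large pump power $P$ chaos is present throughout a wedge of negative detunings, $P^{3/5}\lesssim-\Delta\lesssim P$, where every binary sequence is realized in the winding of the optical phase.
Matching upper and lower bounds show that the topological entropy and the maximal Lyapunov exponent are of order $(P|\Delta|)^{1/8}$ in this wedge.
The largest entropy attainable by varying the detuning is of order $(P/\kappa)^{1/4}$, where $\kappa$ is the cavity loss rate, while at positive detuning the entropy grows no faster than $P^{1/5}$.
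The pump power required for chaos vanishes at least linearly with $\kappa$.
The proofs use no numerical input.
\end{abstract}

\maketitle

Radiation pressure turns a driven cavity with a movable mirror into one of the simplest nonlinear systems of light and matter~\cite{AKM14}.
The same few equations describe microtoroids, nanobeams and suspended mirrors, and they cover effects from cooling to self-induced oscillations.
At strong driving the motion becomes irregular, as was first observed in microresonators~\cite{CRYKV05,CCV07}.

The periodic oscillations of the cantilever are well understood through a sinusoidal ansatz~\cite{MHG06,LKM08}.
Our knowledge of the chaotic regime rests mainly on simulations.
Bakemeier, Alvermann, and Fehske~\cite{BAF15} found a period doubling route to chaos at negative detuning, for one pair of damping rates, and observed that chaos is suppressed in the quantum regime.
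Roque, Marquardt, and Yevtushenko~\cite{RMY20} extended the classical picture to weak dissipation, where they found a quasiperiodic route and transient chaos.
Further numerical work addresses the quantum-classical crossover~\cite{WLG16,Gao26} and modified couplings or drives~\cite{HS24,Bra26}.
To our knowledge, chaos has not been proved for the basic system, and no law is known for the growth of its strength with the pump power.

In this Letter, we supply both.
We construct chaotic orbits of the full dissipative equations in an unbounded parameter region that includes all damping rates.
We then bound the entropy and the Lyapunov exponents of all invariant sets from above.
The two results agree up to constant factors, and thus fix the scaling exponents.
Chaos here means symbolic dynamics with positive topological entropy.
We do not claim that the chaotic set is attracting.

The mechanism is interference between successive passages of the cantilever through the cavity resonance.
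Such interference is familiar from optomechanical multistability~\cite{MHG06} and Landau-Zener-St\"uckelberg dynamics~\cite{HHM10}, and phase dependent jumps at a resonance are a classical topic~\cite{AKN06}.
Our construction also borrows the idea of the anti-integrable limit~\cite{AA90} and a topological shooting argument in the spirit of covering relations~\cite{ZG04}.
The main obstacle specific to our problem is dissipation, which makes the energy drift.
We balance this drift by prescribing a slow net winding of the optical phase.

We start from the Hamilton operator
\begin{equation}
H/\hbar=[-\Delta+g_0(b+b^\dagger)]\,a^\dagger a+\Omega\, b^\dagger b+\alpha_L(a+a^\dagger)
\end{equation}
for a cavity mode $a$ with loss rate $\kappa>0$ and a cantilever mode $b$ with damping rate $\Gamma>0$.
As in Refs.~\cite{LKM08,BAF15} we measure $\Delta,\kappa,\Gamma$ in units of $\Omega$, use the time $\tau$ in units of $\Omega^{-1}$, and set $P=8\alpha_L^2g_0^2/\Omega^4>0$.
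The semi-classical (SC) equations for $\alpha=\Omega\langle a\rangle/(2\alpha_L)$ and $\beta=g_0\langle b\rangle/\Omega$ are
\begin{equation}\label{eq:SC}
\begin{split}
\alpha'&=\ii\left[\Delta\alpha-(\beta+\beta^*)\alpha-\tfrac12\right]-\tfrac{\kappa}{2}\alpha\;,\\
\beta'&=-\ii\left[\tfrac P2|\alpha|^2+\beta\right]-\tfrac{\Gamma}{2}\beta\;,
\end{split}
\end{equation}
where the prime denotes $\dd/\dd\tau$.
With the distance from resonance $q=\beta+\beta^*-\Delta$, the intensity $N=|\alpha|^2$, and $\omega^2=1+\Gamma^2/4$, they give
\begin{gather}
\alpha'=-(\ii q+\kappa/2)\alpha-\ii/2\;,\quad N'=-\kappa N-\mathrm{Im}\,\alpha\;,\label{eq:opt}\\
q''+\Gamma q'+\omega^2q=-\omega^2\Delta-PN\;.\label{eq:mech}
\end{gather}

Since $|\alpha|'\le(1-\kappa|\alpha|)/2$, the cantilever is a damped oscillator under a bounded force.
Hence there is a compact global attractor $\mathcal A$, the union of all orbits that are bounded for $\tau\in\mathbb R$, and $|\alpha|\le1/\kappa$ on $\mathcal A$.
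Let $h$ be the topological entropy of the flow on $\mathcal A$.
By the variational principle~\cite{Wal82}, $h$ is the supremum of the Kolmogorov-Sinai entropies of the ergodic invariant measures.
Let $\lambda_\text{max}$ be the supremum of the Lyapunov exponents (LEs) of these measures.

For $\Delta<0$ we introduce
\begin{equation}\label{eq:scales}
\begin{gathered}
\alpha_0=\omega\sqrt{|\Delta|/P}\;,\qquad k=\kappa\alpha_0\;,\\
\mu=(P\alpha_0)^{1/4}=(\omega^2P|\Delta|)^{1/8}\;,
\end{gathered}
\end{equation}
and for $\Delta\ge0$ we put $\alpha_0=\mu=0$.
The field amplitude $\alpha_0$ is the one that holds the cantilever at resonance, and $k$ is its ratio to the maximal amplitude $1/\kappa$.
The frequency $\mu$ will set the time scale of the chaotic motion.

\emph{Theorem 1.}
There are absolute constants $c_0,c_1\in(0,1)$ such that, whenever $\Delta<0$ and
\begin{equation}\label{eq:cond}
k\le c_0\;,\qquad \kappa+\Gamma\le c_0k\mu\;,\qquad \omega\le c_0\mu\;,
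\end{equation}
the SC equations have infinitely many periodic orbits, and $h\ge c_1\mu$.

\emph{Theorem 2.}
For all parameter values,
\begin{equation}\label{eq:upper}
\lambda_\text{max}\le(P/\kappa)^{1/4}\;,\quad
\lambda_\text{max}\le\max\{\tfrac32\mu,\,CP^{1/5}\}\;,
\end{equation}
where $C$ depends only on $\kappa$ and $\Gamma$.
Moreover, $h\le2\max\{\lambda_\text{max},0\}$.

We first establish Theorem~1, beginning with an exact rescaling.
Let $\Lambda$ be a large number, to be fixed below as an absolute constant.
Put $\nu=\mu\Lambda^{-3/8}$ and
\begin{equation}
\eta=\frac{1}{\nu\alpha_0\sqrt\Lambda}\;,\qquad\gamma=\frac\Gamma\nu\;,\qquad\zeta=\frac{\omega^2}{\nu^2}\;.
\end{equation}
We use the time $t=\nu\tau$ and write
\begin{equation}
\alpha=\alpha_0\,r\,\ee^{\ii\varphi}\;,\quad r=\sqrt{1+\eta w}\;,\quad q=-\nu\Lambda u\;.
\end{equation}
Because $P\alpha_0^2=-\omega^2\Delta$ and $P\alpha_0^2\eta=\nu^3\Lambda$, the SC equations for $\alpha\ne0$ are equivalent to
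\begin{equation}\label{eq:scaled}
\begin{aligned}
\dot\varphi&=\Lambda u-\frac{\eta\sqrt\Lambda}{2r}\cos\varphi\;,&\dot u&=v\;,\\
\dot w&=-\sqrt\Lambda\,(r\sin\varphi+kr^2)\;,\;&\dot v&=w-\gamma v-\zeta u\;.
\end{aligned}
\end{equation}
We treat $\varphi$ as a real variable, so that it counts the windings of the cavity field.

For $k=\eta=\gamma=\zeta=0$ these equations reduce to
\begin{equation}\label{eq:limit}
\dot\varphi=\Lambda u\;,\quad\dot u=v\;,\quad\dot v=w\;,\quad\dot w=-\sqrt\Lambda\sin\varphi\;,
\end{equation}
which is the fourth-order pendulum $\varphi''''+\mu^4\sin\varphi=0$.
Chaos in related conservative fourth-order equations is known from variational and computer-assisted arguments~\cite{KV96,BL08}.
Those results concern a single energy level, whereas we have to control the energy for all times.

The energy function of Eq.~\eqref{eq:scaled} is
\begin{equation}
E=\tfrac12v^2+\tfrac12\zeta u^2-uw+\Lambda^{-1/2}\,r\cos\varphi\;.
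\end{equation}
Let $K=k/\sqrt\Lambda$ and $d=(\kappa+\Gamma)/\nu$.
Using $\dot r=\eta\dot w/(2r)$ and $K\eta=\kappa/(\nu\Lambda)$ we find
\begin{equation}
\begin{split}
\dot E&=-\gamma v^2-\frac{\dot\varphi}{\Lambda}\big(\dot w+\sqrt\Lambda\,r\sin\varphi\big)\\
&=-\gamma v^2+K\dot\varphi+\frac{\kappa}{\nu\Lambda}\,w\dot\varphi\;.
\end{split}
\end{equation}
Between two zeros of $u$, inserting $w=\dot v+\gamma v+\zeta u$ and integrating by parts gives $\int wu\,\dd t=\int(\zeta u^2-v^2)\,\dd t$.
If a bar marks the values at the later zero, we obtain the exact balance
\begin{gather}
\bar E-E=K(\bar\varphi-\varphi)-d\,D\;,\label{eq:balance}\\
D=\int\Big[v^2-\frac{\kappa}{\kappa+\Gamma}\Big(\zeta u^2-\frac{\eta w\cos\varphi}{2r\sqrt\Lambda}\Big)\Big]\dd t\;.\nonumber
\end{gather}
Thus a net advance of the optical phase supplies energy, and the two damping mechanisms together remove it.

We now follow an orbit from one passage through resonance to the next.
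For a point $z=(\varphi,v,w)$ of the section $u=0$, with $v\neq0$, we define $\epsilon=\mathrm{sign}\,v$, $V=|v|$, and
\begin{equation}\label{eq:F}
\begin{gathered}
\psi=\epsilon\varphi+\pi/4\;,\qquad B(V)=\sqrt{2\pi/V}\;,\\
F^\pm(z)=\tfrac12B(V)\sin\psi\mp\epsilon w\;.
\end{gathered}
\end{equation}
We will see that $F^-$ and $F^+$ are the restoring forces before and after the passage.
We abbreviate $F=F^+$ and use $(\epsilon,\varphi,V,F)$ as coordinates on the section.
Let $\mathcal K$ be the set where $1\le V\le2$ and $\frac1{10}\le F\le\frac45$, and let $\vartheta=1/100$.

\emph{Lemma.}
Let $\Lambda$ be sufficiently large, and let $k,\eta,\gamma,\zeta$ be sufficiently small, depending on $\Lambda$.
Then the first return map $\Pi:z\mapsto\bar z$ to $u=0$ is defined and continuous on $\mathcal K$.
It reverses $\epsilon$, has return time $T\le41$, and satisfies
\begin{gather}
|\bar V-V|\le\vartheta\;,\qquad|F^-(\bar z)-F|\le\vartheta\;,\label{eq:L1}\\
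\Big|\epsilon\,\frac{\bar\varphi-\varphi}{\Lambda}-\frac{2V^3}{3F^2}\Big|\le\vartheta\;,\qquad
\Big|D-\frac{2V^3}{3F}\Big|\le\vartheta\;.\label{eq:L2}
\end{gather}

\emph{Proof.}
We begin with Eq.~\eqref{eq:limit} and let $\Lambda\to\infty$.
All error terms are uniform on $\mathcal K$.
Put $\delta=\Lambda^{-9/20}$, so that $w$ changes by at most $\Lambda^{1/20}$ during a time $\delta$.

(i) Suppose that $u=0$ at time $t_c$, with $\frac12\le|v_c|\le3$ and $w_c=O(\Lambda^{1/20})$.
For $|t-t_c|\le\delta$, Taylor's formula gives $v=v_c+O(\Lambda^{-2/5})$ and
\begin{equation*}
\varphi=\varphi_c+\tfrac12\Lambda v_c(t-t_c)^2+O(\Lambda^{-3/10})\;.
\end{equation*}
The remainder contributes $O(\Lambda^{-1/4})$ to $\int\dot w\,\dd t$.
For $\delta/5\le\ell\le\delta$ we have the Fresnel integral
\begin{equation*}
\sqrt\Lambda\int_0^\ell\ee^{\ii\Lambda v_cs^2/2}\,\dd s=\tfrac12B(|v_c|)\,\ee^{\ii\epsilon\pi/4}+O(\Lambda^{-1/20})\;.
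\end{equation*}
Since $\sin(\varphi_c+\epsilon\pi/4)=\epsilon\sin\psi_c$, it follows that
\begin{equation}\label{eq:jump}
w(t_c\pm\ell)=\mp\epsilon F^\pm(z_c)+o(1)\;.
\end{equation}

(ii) Now start from $z\in\mathcal K$ at $t=0$.
Reversing the signs of $\varphi,u,v,w$ preserves Eq.~\eqref{eq:limit} and $F^\pm$, so we may assume $\epsilon=1$.
By (i), at $t=\delta$ we have $w=-F+o(1)$, $v=V+o(1)$, and $u>\delta/2$.
Let $t_1$ be the first later time at which $u=\delta/2$, or $w=-F/2$, or $t=41$.
On $[\delta,t_1]$ the function $u$ is concave, so $\dot\varphi\ge\Lambda\delta/2$ has at most two monotone pieces.

Van der Corput's lemma~\cite{Ste93} states that $|\int\ee^{\ii\varphi}\dd t|\le4/\min|\dot\varphi|$ on any interval where $\dot\varphi$ is monotone and nonzero.
It yields $|w(t)-w(\delta)|\le16\Lambda^{-1/20}$ on $[\delta,t_1]$, which excludes $w(t_1)=-F/2$.
Integration then gives
\begin{equation}\label{eq:parabola}
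v=V-Ft+o(1)\;,\quad u=Vt-\tfrac12Ft^2+o(1)
\end{equation}
on $[0,t_1]$.
Since $2V/F\le40$, this excludes $t_1=41$.
Hence $u(t_1)=\delta/2$ and $v(t_1)\le0$.
By Eq.~\eqref{eq:parabola}, $t_1=2V/F+o(1)$ and $v(t_1)=-V+o(1)$.

(iii) On $[t_1,t_1+\delta]$ we have $w=O(\Lambda^{1/20})$ and $v=-V+o(1)$.
Therefore $u$ first returns to zero at $T=t_1+\ell$, with $\ell=(1+o(1))\,\delta/(2V)\in[\delta/5,\delta]$.
Equation~\eqref{eq:jump} at $t_c=T$ gives $F^-(\bar z)=-w(t_1)+o(1)=F+o(1)$.
From Eq.~\eqref{eq:parabola},
\begin{equation*}
\int_0^Tu\,\dd t=\frac{2V^3}{3F^2}+o(1)\;,\quad\int_0^Tv^2\,\dd t=\frac{2V^3}{3F}+o(1)\;.
\end{equation*}
For large $\Lambda$ all claims thus hold for Eq.~\eqref{eq:limit}, with $\vartheta/2$ in place of $\vartheta$ and $T\le40.5$.

(iv) Fix such a $\Lambda$.
The set $\mathcal K$ is compact modulo $2\pi$ in $\varphi$.
Its orbits cross $u=0$ transversally at both ends and do not meet it in between.
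On bounded sets, Eq.~\eqref{eq:scaled} depends smoothly on small $k,\eta,\gamma,\zeta$.
Continuous dependence on parameters completes the proof. $\square$

The lemma exhibits the source of chaos.
By Eq.~\eqref{eq:F} the optical phase at a passage determines the new force through $F^+=B\sin\psi-F^-$.
By Eq.~\eqref{eq:L2} a change of this force is amplified by a factor of order $\Lambda$ in the phase at the next passage.
We use this sensitivity to prescribe the phases at all passages.

Fix an integer $M$ such that $\Lambda=\pi M/12$ is at least $10^4$ and large enough for the lemma.
The conditions~\eqref{eq:cond} imply
\begin{equation*}
k\le c_0\;,\quad d/K\le\Lambda^{7/8}c_0\;,\quad\zeta\le\Lambda^{3/4}c_0^2\;,
\end{equation*}
and we always have $\gamma\le d$ and $\eta\le d/(\Lambda K)$.
A small absolute constant $c_0$ therefore makes $k,\eta,\gamma,\zeta,d$, and $d/K$ as small as we wish.
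We choose it such that the lemma applies, $r\le2$ on $\mathcal K$, $25K\Lambda\le0.03$, $d\le1/50$, and $K/d\ge18$.
The last inequality allows us to pick an even integer $L>0$ with
\begin{equation}
D_0:=\frac{2\pi K}{Ld}\in[7,8]\;.
\end{equation}

\emph{Proposition.}
Let $(s_j)_{j\in\mathbb Z}$ be any sequence of zeros and ones, and put
\begin{equation}\label{eq:code}
m_j=M\,(j\bmod2)+\lfloor j/L\rfloor+s_j\;.
\end{equation}
There is an orbit $z_{j+1}=\Pi z_j$ in $\mathcal K$ with
\begin{equation}\label{eq:box}
\epsilon_j=(-1)^j\;,\qquad|\varphi_j-2\pi m_j|\le\pi/4\;.
\end{equation}
If $(s_j)$ has a period $n$ that is a multiple of $L$, the orbit can be chosen $n$-periodic, with $\varphi$ taken modulo $2\pi$.

The three terms in Eq.~\eqref{eq:code} describe the oscillation about the resonance, the slow winding that compensates the losses, and a free binary choice.

\emph{Proof.}
Let $Q_j\subset\mathcal K$ be the box in the coordinates $(\varphi,V,F)$ defined by Eq.~\eqref{eq:box}.
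On its two $\varphi$-faces $\sin\psi$ equals $0$ and $1$, respectively.
Since $2\pi M=24\Lambda$, any points $z_j\in Q_j$ and $z_{j+1}\in Q_{j+1}$ satisfy
\begin{equation}\label{eq:target}
\Big|\epsilon_j\frac{\varphi_{j+1}-\varphi_j}{\Lambda}-24\Big|\le\frac{9\pi}{2\Lambda}\le\vartheta\;.
\end{equation}
We introduce the modified energy
\begin{equation}
G_j(z)=E(z)-K(\varphi-2\pi j/L)\;.
\end{equation}
On $Q_j$ we have $|\varphi-2\pi j/L|\le25\Lambda$, and therefore
\begin{equation}\label{eq:GV}
|G_j-V^2/2|\le2\Lambda^{-1/2}+25K\Lambda\le0.05\;.
\end{equation}
The balance~\eqref{eq:balance} becomes
\begin{equation}\label{eq:drift}
G_{j+1}(\Pi z)-G_j(z)=d\,(D_0-D)\;.
\end{equation}

We first show that the interval $J=[0.6,1.9]$ traps the modified energy.
Let $z\in Q_j$ with $G_j(z)\in J$, and suppose that the phase of $\Pi z$ lies in the phase interval of $Q_{j+1}$.
Equations~\eqref{eq:L2} and~\eqref{eq:target} give $|2V^3/(3F^2)-24|\le2\vartheta$.
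Eliminating $F$ from the estimate for $D$ yields $|D-4V^{3/2}|\le2\vartheta$.
The increment~\eqref{eq:drift} is thus at most $5d\le0.1$ in modulus.
If $G_j(z)\le0.7$, then $V^2\le1.5$ and $D<6$, so the increment is positive.
If $G_j(z)\ge1.8$, then $V^2\ge3.5$ and $D>10$, so it is negative.
In all cases $G_{j+1}(\Pi z)\in J$.

Now let $(s_j)$ be $n$-periodic, with $n$ a multiple of $L$.
Our unknowns are the $3n$ coordinates of $z_j\in Q_j$ for $0\le j<n$.
We extend them to all $j$ by letting $z_{j+n}$ be $z_j$ with $\varphi$ increased by $2\pi n/L$.
Let $\chi(G)$ be the point of $J$ nearest to $G$.
Consider the continuous functions
\begin{equation}
\begin{split}
X_j&=\epsilon_j\,[\varphi(\Pi z_j)-\varphi_{j+1}]\;,\\
Y_j&=F^-(z_j)-F^-(\Pi z_{j-1})\;,\\
Z_j&=G_j(z_j)-\chi\big(G_j(\Pi z_{j-1})\big)\;,
\end{split}
\end{equation}
which are $n$-periodic in $j$.
Each of them has opposite signs on one pair of faces, whatever the values of the other unknowns:

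(a) The quantity $2V^3/(3F^2)$ is at least $200/3$ for $F=\frac1{10}$ and at most $25/3$ for $F=\frac45$.
By Eqs.~\eqref{eq:L2} and~\eqref{eq:target}, $X_j>0$ for $F_j=\frac1{10}$ and $X_j<0$ for $F_j=\frac45$.

(b) We have $Y_j=B(V_j)\sin\psi_j-F_j-F^-(\Pi z_{j-1})$, and $0.09\le F^-(\Pi z_{j-1})\le0.81$ by Eq.~\eqref{eq:L1}.
Hence $Y_j<0$ on the $\varphi_j$-face with $\sin\psi_j=0$, and $Y_j\ge\sqrt\pi-1.61>0$ on the opposite face.

(c) By Eq.~\eqref{eq:GV}, $Z_j<0$ for $V_j=1$ and $Z_j>0$ for $V_j=2$.

The Poincar\'e-Miranda theorem~\cite{Kul97} states that a continuous map from a box in $\mathbb R^p$ to $\mathbb R^p$ has a zero if, for each $i$, its $i$th component is positive on one face perpendicular to the $i$th axis and negative on the other.
So all $X_j,Y_j,Z_j$ vanish at some point.

At this point $Z_j=0$ gives $G_j(z_j)\in J$.
Together with $X_j=0$, the trapping property gives $G_{j+1}(\Pi z_j)\in J$, so that $\chi$ acts as the identity.
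Consequently $z_{j+1}$ and $\Pi z_j$ have the same $\epsilon$, $\varphi$, $F^-$, and $E$.
At fixed $\epsilon,\varphi,F^-$ we have $w=\epsilon[F^--\frac12B(V)\sin\psi]$, and thus $\partial E/\partial V=V+O(\eta)$.
For small $c_0$ this derivative is positive on $\frac12\le V\le3$, an interval that contains both values of $V$ by Eq.~\eqref{eq:L1}.
Hence $z_{j+1}=\Pi z_j$.

An arbitrary sequence agrees for $|j|<n/2$ with an $n$-periodic one.
The boxes $Q_j$ are compact and $\Pi$ is continuous, so a diagonal subsequence of the periodic orbits converges to the required orbit as $n\to\infty$. $\square$

To finish the proof of Theorem~1 we take $\varphi$ modulo $2\pi$.
Let $\mathcal X$ be the set of points whose entire $\Pi$-orbit lies in $\mathcal K\cap\{|\varphi|\le\pi/4\}$.
It is compact, and $\Pi$ is a homeomorphism of $\mathcal X$.
On $\mathcal X$ the winding $(\bar\varphi-\varphi)/2\pi$ accumulated until the next passage is within $1/4$ of an integer $W$.
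Hence $W$ is continuous and takes finitely many values, and recording it along orbits maps $(\mathcal X,\Pi)$ onto a subshift.

On the orbits of the proposition, $W(z_j)=m_{j+1}-m_j$.
These numbers determine $(s_j)$, except that they do not distinguish the two constant sequences.
For every multiple $n$ of $L$ we thus obtain at least $2^n-1$ words of length $n$, and as many periodic points.
It follows that there are infinitely many periodic orbits, and that $\Pi$ has entropy at least $\ln2$ on $\mathcal X$.

The flow through $\mathcal X$ is a suspension of $\Pi$, with return time at most $41/\nu$ in the variable $\tau$.
By Abramov's formula~\cite{Abr59}, the entropy of a suspended measure is the entropy of the map divided by the mean return time.
The variational principle now gives
\begin{equation}
h\ge\frac{\nu\ln2}{41}=c_1\mu\;,\qquad c_1=\frac{\ln2}{41}\,\Lambda^{-3/8}\;.
\end{equation}
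This proves Theorem~1.

We now turn to the upper bounds of Theorem~2.
Ruelle's inequality~\cite{Rue78} bounds the entropy of an ergodic measure by the sum of its positive LEs.
A measure concentrated on a fixed point has no entropy.
Any other ergodic measure has one zero LE, and its four LEs add up to the divergence $-(\kappa+\Gamma)$ of the SC equations.
At most two LEs are therefore positive, and $h\le2\max\{\lambda_\text{max},0\}$.

Let $R>0$ be the maximum of $|\alpha|$ on $\mathcal A$.
We claim that
\begin{equation}\label{eq:LE}
\lambda_\text{max}\le\lambda:=(PR)^{1/4}\;.
\end{equation}
Linearization of Eqs.~\eqref{eq:opt} and~\eqref{eq:mech} along an orbit in $\mathcal A$ gives
\begin{gather*}
\delta\alpha'=-(\ii q+\kappa/2)\,\delta\alpha-\ii\alpha\,\delta q\;,\\
\delta N'=-\kappa\,\delta N-\mathrm{Im}\,\delta\alpha\;,\\
\delta q''+\Gamma\,\delta q'+\omega^2\delta q=-P\,\delta N\;.
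\end{gather*}
The Green function $\ee^{-\Gamma\tau/2}\sin\tau$ of the last equation is bounded in modulus by $\tau\ee^{-\Gamma\tau/2}$.
In the norm $\|f\|=\max_{0\le\tau\le S}\ee^{-\lambda\tau}|f(\tau)|$, variation of constants yields
\begin{gather*}
\|\delta\alpha\|\le A+\frac{R\,\|\delta q\|}{\lambda+\kappa/2}\;,\qquad
\|\delta N\|\le A+\frac{\|\delta\alpha\|}{\lambda+\kappa}\;,\\
\|\delta q\|\le A+\frac{P\,\|\delta N\|}{(\lambda+\Gamma/2)^2}\;,
\end{gather*}
where $A$ depends on the initial perturbation but not on $S$.
The product of the three gain factors is less than $PR/\lambda^4=1$.
All three norms are therefore bounded independently of $S$, and so is $\|\delta q'\|$ by the differentiated Green formula.
This proves Eq.~\eqref{eq:LE}.
With $R\le1/\kappa$ we obtain the first bound in Eq.~\eqref{eq:upper}.

Since $8^{1/8}<3/2$, the second bound follows from
\begin{equation}\label{eq:R}
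R\le\max\{\sqrt8\,\alpha_0,\,C'P^{-1/5}\}\;.
\end{equation}
Here and in the next steps all constants depend only on $\kappa$ and $\Gamma$.
The idea is that a strong field pushes the cantilever out of resonance before the cavity can be refilled.

Assume $R^2\ge8\alpha_0^2$, and take an orbit in $\mathcal A$ with $|\alpha(0)|=R$.
Let $[\tau_0,0]$ be the largest interval of this form in $[-1,0]$ on which $|\alpha|\ge R/2$.
With $\theta(\tau)=\int_0^\tau q\,\dd\tau'$, Eq.~\eqref{eq:opt} gives
\begin{equation*}
\alpha(0)=\ee^{\kappa\tau_0/2+\ii\theta(\tau_0)}\alpha(\tau_0)-\frac\ii2I\;,\quad
I=\int_{\tau_0}^0\ee^{\kappa\tau/2+\ii\theta}\,\dd\tau\;.
\end{equation*}
Either $\tau_0=-1$ or $|\alpha(\tau_0)|=R/2$, so that
\begin{equation}\label{eq:RI}
\big(1-\max\{\tfrac12,\ee^{-\kappa/2}\}\big)\,R\le|I|/2\;.
\end{equation}
On $[\tau_0,0]$ the right hand side of Eq.~\eqref{eq:mech} is at most $P(\alpha_0^2-R^2/4)\le-PR^2/8$.
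The substitution $q=y\,\ee^{-\Gamma\tau/2}\cos\tau$, $\xi=\tan\tau$ turns this into
\begin{equation*}
\frac{\dd^2y}{\dd\xi^2}=\ee^{\Gamma\tau/2}\cos^3\!\tau\;(q''+\Gamma q'+\omega^2q)\le-f\;,
\end{equation*}
with $f=\ee^{-\Gamma/2}\cos^3(1)\,PR^2/8$.

Thus $y$ is concave in $\xi$ and has at most two monotone pieces.
On each piece the set $|y|\le y_0$ is an interval of length at most $2\sqrt{y_0/f}$ in $\xi$, and hence also in $\tau$.
The rest of $[\tau_0,0]$ consists of at most four intervals on which $y$ is monotone and $|y|\ge y_0$.
On each of these the function $\ee^{\kappa\tau/2}/q$ has modulus and total variation $O(1/y_0)$.
Integration by parts, with $\ee^{\ii\theta}\dd\tau=\dd\ee^{\ii\theta}/(\ii q)$, bounds their contribution to $I$ by $O(1/y_0)$.
The choice $y_0=f^{1/3}$ gives $|I|=O\big((PR^2)^{-1/3}\big)$.
Equation~\eqref{eq:RI} then yields $R^{5/3}=O(P^{-1/3})$, which proves Eq.~\eqref{eq:R} and Theorem~2.

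We can now read off the chaotic regime in the $\Delta$-$P$ plane.
The first two conditions in Eq.~\eqref{eq:cond} are equivalent to
\begin{equation}\label{eq:wedge}
\Big(\frac{1+\Gamma/\kappa}{c_0}\Big)^{8/5}P^{3/5}\le-\omega^2\Delta\le\frac{c_0^2}{\kappa^2}\,P\;.
\end{equation}
In this wedge $\mu\ge P^{1/5}$, so the third condition holds once $P\ge(\omega/c_0)^5$, and the second bound in Eq.~\eqref{eq:upper} is a constant multiple of $\mu$.
For any fixed $\kappa,\Gamma>0$, including the values $\kappa=1$ and $\Gamma=10^{-3}$ of Ref.~\cite{BAF15}, the two theorems therefore give
\begin{equation}\label{eq:law}
h\asymp\lambda_\text{max}\asymp(P|\Delta|)^{1/8}
\end{equation}
at every point of the wedge with large $P$.
The symbol $\asymp$ means equality up to positive factors that are bounded above and below in terms of $\kappa$ and $\Gamma$.
In particular, the entropy is positive everywhere in this region, even where the attractors may be periodic.

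We can also optimize over the detuning.
Choose $\Delta$ such that $k=c_0$, which gives $\mu=(c_0P/\kappa)^{1/4}$.
Since $\omega\le1+\Gamma$, all conditions in Eq.~\eqref{eq:cond} hold if
\begin{equation}\label{eq:threshold}
P\ge c_0^{-9}\,\kappa\,(1+\kappa+\Gamma)^4\;.
\end{equation}
For all such $P$,
\begin{equation}\label{eq:max}
c_1c_0^{1/4}\Big(\frac P\kappa\Big)^{1/4}\le\sup_\Delta h\le2\Big(\frac P\kappa\Big)^{1/4}\;,
\end{equation}
with constants that depend on no system parameter.
Equation~\eqref{eq:threshold} shows that any pump power, however small, produces chaos at a suitable detuning if $\kappa$ is small enough.
For $\Delta\ge0$, Theorem~2 allows only $h=O(P^{1/5})$.
At large $P$ the strongest chaos thus necessarily occurs at negative detuning.
This complements the numerical observation~\cite{BAF15} that chaos also sets in first on that side.

The orbits constructed here have a clear signature.
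The cavity intensity stays close to $\alpha_0^2$, and the cantilever crosses the resonance at a rate of order $\mu$, which grows with the pump power instead of being locked to the mechanical frequency.
The binary sequence appears in the number of windings of the optical phase between two crossings, a quantity accessible to heterodyne detection.

To conclude, we have proved that the basic optomechanical system has chaotic orbits at all damping rates, and we have determined the exponents in the laws~\eqref{eq:law} and~\eqref{eq:max} for their strength.

The present analysis has three limitations.
First, the constants $c_0$ and $c_1$ are small and we have not evaluated them, so Theorem~1 does not cover the window near $P=1.4$, $\Delta=-1$ found in Ref.~\cite{BAF15}.
There $k\approx0.85$ and $\mu\approx1$, so that all ratios in Eq.~\eqref{eq:cond} are of order one.
This suggests, but does not prove, that the window is the tip of the chaotic wedge.
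Second, our chaotic set need not be attracting, and it may appear in experiments as transient chaos of the kind reported in Ref.~\cite{RMY20}.
The upper bounds do apply to every attractor.
Third, our results concern the SC equations only.

Future studies could measure the LEs along the wedge and compare them with Eq.~\eqref{eq:law}.
It would also be interesting to learn how much quantum noise is needed to erase the symbolic dynamics of the optical phase, which would give a quantitative form to the suppression of chaos reported in Refs.~\cite{BAF15,WLG16,Gao26}.

\end{document}
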